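\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\title{Topology and Conformal Type of Complete Nonorientable Minimal Surfaces Whose Gauss Map Omits Two Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every open nonorientable surface admits a complete minimal immersion in $\R^3$ whose Gauss map omits two prescribed points of $\RP$. We also determine which conformal structures allow two omitted points, among those with finite genus, countably many ends and finitely many punctures.
\end{abstract}

\section{Introduction and Preliminaries}

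A complete nonflat minimal surface in $\R^3$ can avoid very few normal directions. Following work of Osserman \cite{O} and Xavier \cite{X}, Fujimoto \cite{F} proved in 1988 that its Gauss map omits at most four points of the sphere. The surfaces of Scherk and Voss attain this bound, and L\'opez \cite{L} gave orientable examples of higher topology.

The normal lines of a nonorientable surface define its \emph{generalized Gauss map}, with values in $\RP$. By Fujimoto's theorem, a complete minimal example omits at most two points. L\'opez and Mart\'{\i}n \cite{LM} showed that two is attained. Their surfaces are M\"obius strips, doubly covered by thin annuli.

In 2015 Alarc\'on and L\'opez \cite{AL} proved that every open nonorientable conformal surface carries a complete conformal minimal immersion omitting \emph{one} point of $\RP$; see \cite{AFL2} for higher dimensions. They also observed that two points cannot be omitted on a surface of \emph{finite conformal type}, that is, a closed surface minus a finite set. For two omitted points we know of no earlier nonorientable example other than a M\"obius strip. So it is natural to ask:
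\begin{enumerate}\sl
\item Which topological types occur when two points are omitted?
\item Is finite conformal type the only conformal obstruction?
\item On a given conformal surface, which pairs of points can be omitted?
\end{enumerate}

We call an end a \emph{puncture} if it has a neighborhood conformal to a punctured disc, and we allow conformal maps to have critical points. All immersions in the following statement are complete and minimal in $\R^3$.

\begin{quote}
{\bf Theorem} {\em Let $M'$ be a connected open nonorientable surface.
\begin{enumerate}
\item For any two points of $\RP$, $M'$ has an immersion whose generalized Gauss map omits exactly those points.
\item Let $M'$ have a conformal structure, finite genus, countably many ends and finitely many punctures. It has a conformal immersion omitting two points if and only if it is not of finite conformal type. This fails if any one of the three conditions on genus, ends and punctures is dropped.
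\item Let $M'$ have a conformal structure and finite topology. It has a conformal immersion omitting two given points $p,q$ if and only if it is not of finite conformal type and admits a nonconstant conformal map into $\RP\setminus\{p,q\}$.
\end{enumerate}}
\end{quote}

For M\"obius strips, the last criterion becomes a sharp bound on the modulus (Corollary \ref{co:mob}). We do not classify the conformal structures outside the class in the second item, and we do not claim that the immersions are proper.

As in \cite{LM}, completeness comes from the Voss metric on the sphere minus four points. We pull this metric back by maps that behave like coverings near the border and have finitely many critical points. The main step is to show that such maps are dense. This is an analogue of Carath\'eodory's theorem on finite Blaschke products \cite[Theorem I.2.1]{Gar}, and the resulting metrics are of the kind studied by Heins \cite{He}. Its proof combines Schiffer's variation of critical points with a boundary deformation by $z^n$, a device familiar from Riemann--Hilbert constructions \cite{AF1}. We kill periods by the multiplier method of Alarc\'on, Forstneri\v c and L\'opez \cite{AFL1}. The inductions follow the pattern of \cite{FMM} and \cite{AF2}, and the counterexamples adapt arguments of Lehto \cite{Le} and Carleson \cite{C}.

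We now fix the notation. Let $M$ be the oriented double cover of a nonorientable conformal surface $M'$, and $I$ its antiholomorphic deck involution. A set is \emph{invariant} if $I$ preserves it. A function or form $\alpha$ is \emph{symmetric} if $I^*\alpha=\overline\alpha$. When we define or modify an object on a set disjoint from its image under $I$, we treat that image by symmetry without saying so.

After a rotation, two given points $p,q\in\RP$ lift to $\{0,\infty\}$ and $\{b,-1/b\}$, with $0<b\le1$. Put:
\begin{itemize}
\item $E=\{0,\infty,b,-1/b\}$, $\ Y=\overline\C\setminus E$, and $I_0(w)=-1/\overline w$;
\item $\rho$ for the complete conformal length element of curvature $-1$ on $Y$;
\item $W(w)=\big(\frac12(w^{-1}-w),\frac i2(w^{-1}+w),1\big)$;
\item $\D=\{|z|<1\}$ and $A(R)=\{1/R<|z|<R\}$.
\end{itemize}
A map $g$ into $Y$ is \emph{equivariant} if $g\circ I=I_0\circ g$, and \emph{admissible} if it is also holomorphic. Admissible maps on $M$ are nonconstant, and they correspond to the nonconstant conformal maps $M'\to\RP\setminus\{p,q\}$. By Picard's theorem they are meromorphic at punctures.

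A \emph{Weierstrass pair} $(g,\phi)$ consists of an admissible map and a symmetric holomorphic $1$-form without zeros, such that $W(g)\phi$ is exact. Then $\Re\int W(g)\phi$ descends to a conformal minimal immersion of $M'$, whose generalized Gauss map is induced by $g$ (see \cite{M,O}). Its length element is
\begin{equation}\label{eq:ds}
ds=\tfrac12\big(|g|+|g|^{-1}\big)|\phi|\ \ge\ |\phi|.
\end{equation}
The pair is \emph{complete} if $ds$ is. In that case the omitted set is exactly $\{p,q\}$, by Fujimoto's theorem.

The Voss form
\[
\omega=\frac{i\,dw}{(w-b)(bw+1)}
\]
satisfies $I_0^*\omega=\overline\omega$. The metric $\frac12(|w|+|w|^{-1})|\omega|$ has cylindrical ends at the points of $E$, while $\rho$ has cusps. Hence, for some $c>0$,
\begin{equation}\label{eq:voss}
\tfrac12\big(|w|+|w|^{-1}\big)|\omega|\ge c\,\rho\quad\text{on }Y.
\end{equation}

We use two classical results.

\begin{theorem}[\cite{B}]\label{th:runge}
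Let $L$ be a compact subset of an open Riemann surface $\Omega$, and suppose that no component of $\Omega\setminus L$ is relatively compact. Every continuous function on $L$ that is holomorphic in its interior is a uniform limit of holomorphic functions on $\Omega$.
\end{theorem}

If the data are symmetric, so are the approximants after replacing $u$ by $\frac12(u+\overline{u\circ I})$.

\begin{theorem}[see \cite{G}]\label{th:teich}
Let $\Sigma$ be a closed Riemann surface and $Z$ a finite subset with $\chi(\Sigma\setminus Z)<0$. The Teichm\"uller space $\mathcal T$ of $\Sigma\setminus Z$ is a complex manifold of finite dimension, and the projection $\mu\mapsto[\mu]$ from Beltrami differentials of norm less than $1$ is holomorphic. Under the pairing $\int\mu\kappa$, the cotangent space at $[0]$ consists of the quadratic differentials $\kappa$ that are holomorphic off $Z$ and have at most simple poles on $Z$. If $[\mu]=[0]$, there is a unique quasiconformal homeomorphism of $\Sigma$ with Beltrami coefficient $\mu$ that is homotopic to the identity relative to $Z$.
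\end{theorem}

\section{Main Theorems}

We need five lemmas. In all of them $\overline S$ is a compact connected Riemann surface with nonempty border and interior $S$. It carries an antiholomorphic involution $I$ without fixed points, and $P\subset S$ is a finite invariant set, possibly empty.

The border components are exchanged in pairs by $I$. We fix disjoint collars $\{r_0<|z|\le1\}$ around them, compatible with $I$ and missing $P$. Let $S_r$ be $S$ with the sets $\{r\le|z|<1\}$ removed. The involution $I$ extends to the double $\widehat S$ of $\overline S$, where it commutes with the reflection $\sigma$ in the border.

Critical points are counted in $S\setminus P$, with multiplicity. For a solution of a Beltrami equation, they refer to the complex structure that makes it holomorphic. An admissible map $g$ on $S\setminus P$ is \emph{of Blaschke type} if it has finitely many critical points and every path tending to the border has infinite $g^*\rho$-length.

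The first lemma says that a map with many critical points can absorb a small error in the conformal structure.

\begin{lemma}\label{le:corr}
Let $Z\subset S$ be a nonempty finite invariant set containing $P$, and put $d(Z)=2|Z|-4\chi(S)$. Let $g$ be admissible on $S\setminus P$, and let $U\Subset S\setminus P$ be an invariant open set containing more than $d(Z)$ critical points of $g$. Let $f_n:S\setminus P\to Y$ be smooth equivariant maps with $\overline\partial f_n=\mu_n\partial f_n$, where the $\mu_n$ are smooth $I$-invariant Beltrami differentials vanishing on $U$ and near $P$. Suppose that $\|\mu_n\|_\infty\to0$ and that $f_n\to g$ uniformly on $U$.

Then, for large $n$, there are an admissible map $h$ on $S\setminus P$ and a diffeomorphism $\Lambda$ of $S$ such that:
\begin{enumerate}
\item $h=f_n$ on $Z\setminus P$.
\item $h\circ\Lambda=f_n$ near the border.
\item $h$ and $f_n$ have the same number of critical points.
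\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1,I(c_1),\dots,c_l,I(c_l)$ be the critical points of $g$ in $U$, and $m_j$ the multiplicity of $c_j$. Take small disjoint coordinate discs $U_j\Subset U$ centered at $c_j$, whose closures contain no other critical point and no other point of $Z$. Take cutoff functions $\vartheta_j$ supported in $U_j$ and equal to $1$ near $c_j$. Put $e_j=1$ if $c_j\in Z$, and $e_j=0$ otherwise.

For $\tau=(\tau_1,\dots,\tau_l)$, where $\tau_j$ is a complex polynomial of degree less than $m_j$, define
\[
f_{n,\tau}=f_n+\vartheta_jz^{e_j}\tau_j(z)\quad\text{on }U_j,
\]
and leave $f_n$ unchanged outside the discs $U_j$, $I(U_j)$. For small $\tau$ and large $n$, this map takes values in $Y$ and is a local diffeomorphism on the support of $d\vartheta_j$. It agrees with $f_n$ on $Z\setminus P$, and by Rouch\'e's theorem it has the same number of critical points. Let $\mu_{n,\tau}$ be its Beltrami coefficient, and let $\mu_\tau$ be the coefficient obtained in the same way from $g$. Both depend continuously on $\tau$, and $\|\mu_{n,\tau}-\mu_\tau\|_\infty\to0$ uniformly in $\tau$.

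Extend these coefficients to $\widehat S$ by reflection, and put $\widehat Z=Z\cup\sigma(Z)$. The finite group $\mathcal G=\langle I,\sigma\rangle$ acts smoothly on the Teichm\"uller space of $\widehat S\setminus\widehat Z$. Its fixed set $\mathcal T_0$ contains all the classes $[\mu_\tau]$ and $[\mu_{n,\tau}]$. Near $[0]$ it is a submanifold, whose real cotangent space consists of the $\mathcal G$-invariant differentials $\kappa$ of Theorem \ref{th:teich}. (For anticonformal elements, invariance includes complex conjugation.)

We claim that $\tau\mapsto[\mu_\tau]\in\mathcal T_0$ is a submersion at $0$. The derivative of $\mu_\tau$ in the direction $\tau$ equals $z^{e_j}\tau_j(\vartheta_j)_{\bar z}/g'$ on $U_j$. By Stokes' theorem, its real pairing with an invariant $\kappa$ is a fixed nonzero multiple of
\[
\sum_{j=1}^l\Re\,\Res_{c_j}\frac{z^{e_j}\tau_j(z)\,\kappa(z)}{g'(z)}\,dz .
\]
If this vanishes for every $\tau$, then $z^{e_j}\kappa$ vanishes to order at least $m_j$ at $c_j$, and similarly at $I(c_j)$. So $\kappa$ has more than $d(Z)$ zeros as a section of $K_{\widehat S}^{2}(\widehat Z)$. This line bundle has degree $d(Z)$. Hence $\kappa=0$, which proves the claim.

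Restrict $\tau$ to a small ball in a subspace on which $\tau\mapsto[\mu_\tau]$ is a local diffeomorphism. By Brouwer degree, for large $n$ there is a $\tau$ in this ball with $[\mu_{n,\tau}]=[0]$. Let $\Lambda$ be the homeomorphism given by Theorem \ref{th:teich}. By uniqueness it commutes with $\mathcal G$, so it preserves the border. As it fixes $Z$, it also preserves $S$. It is a diffeomorphism of $S$ because $\mu_{n,\tau}$ is smooth there. Take $h=f_{n,\tau}\circ\Lambda^{-1}$.
\end{proof}

\begin{lemma}\label{le:comp}
Let $r_n\le1$ tend to $1$. Let $g_n$ be maps of Blaschke type on $S_{r_n}\setminus P$, each with at most $k$ critical points, all taking the same value at some point. Then a subsequence converges locally uniformly to a map of Blaschke type on $S\setminus P$ with at most $k$ critical points.
\end{lemma}

\begin{proof}
By the theorems of Montel and Hurwitz, we may assume that $g_n$ converges to an admissible map $g$ with at most $k$ critical points. It remains to check completeness on each collar.

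Let $\rho_n$ be the hyperbolic length element of $\{r_0<|z|<r_n\}$, and put $u_n=\log(g_n^*\rho/\rho_n)$. The Schwarz--Pick lemma gives $u_n\le0$. Both metrics have curvature $-1$, so $u_n$ is superharmonic away from the critical points.

We first show that $u_n(z)\to0$ as $|z|\to r_n$. Choose $r'>r_0$ so that $g_n$ has no critical point in $\{r'\le|z|<r_n\}$. The $g_n^*\rho$-distance $t(z)$ from $z$ to $\{|z|=r'\}$ tends to infinity as $|z|\to r_n$. The exponential map at $z$ gives a holomorphic local isometry from a hyperbolic disc of radius $t(z)$ into the collar. Applying the Schwarz--Pick lemma to it, we get $u_n(z)\ge\log\tanh(t(z)/2)$, as required.

Now fix a circle $\{|z|=r\}$ containing no critical point of $g$. On it $u_n\ge-a$ for large $n$, with $a>0$ independent of $n$. Let $B_n$ be the Blaschke product of $\{|z|<r_n\}$ whose zeros are the critical points of $g_n$ in $\{r<|z|<r_n\}$. Then $u_n-\log|B_n|$ is superharmonic in this annulus, and the minimum principle gives
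\[
u_n(z)\ge\log|B_n(z)|-a\,\frac{\log(r_n/|z|)}{\log(r_n/r)} .
\]
The degree of $B_n$ is at most $k$. So a subsequence converges to a finite Blaschke product of $\D$, possibly a unimodular constant, and the limit of the right side tends to $0$ as $|z|\to1$. Near the border, therefore, $g^*\rho$ is at least half the hyperbolic length element of the collar.
\end{proof}

\begin{lemma}\label{le:exist}
Let $Z\subset S$ be a nonempty finite invariant set containing $P$. Let $g$ be admissible on a neighborhood of $\overline S\setminus P$, with no critical point on the border. Then some map of Blaschke type on $S\setminus P$ agrees with $g$ on $Z\setminus P$.
\end{lemma}

\begin{proof}
We first create many critical points. Take a symmetric holomorphic function $F$ near $\overline S$ with $F|_Z=0$ and $\max_{\overline S}|F|=1$. For instance, take a multiple of $F_0\cdot\overline{F_0\circ I}$, where $F_0\not\equiv0$ vanishes on $Z$. Put
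\[
g_n=g\exp\big(iF^n/\sqrt n\big).
\]
These maps are equivariant and agree with $g$ on $Z\setminus P$. For large $n$ they send $\overline S\setminus P$ into $Y$. Away from $P$ this follows from uniform convergence. Near $P$ it also uses that $F^n$ vanishes to a higher order than the local degree of $g$.

The critical points of $g_n$ are the zeros of $g'/g+i\sqrt n\,F^{n-1}F'$. Let $x_0$ be a border point with $|F(x_0)|=1$. By Hopf's lemma, $|F|$ has nonzero normal derivative at $x_0$. So there are points $x_n$ on the inner normal with $\sqrt n\,|F(x_n)|^{n-1}=1$, at distance comparable to $(\log n)/n$ from the border. In the variable $\zeta=n(z-x_n)$, a subsequence of the functions above converges locally uniformly on $\C$ to $a_0+a_1e^{a_2\zeta}$, with $a_0a_1a_2\ne0$. This limit has infinitely many zeros. By Hurwitz's theorem some $g_n$ has more than $d(Z)$ critical points in $S\setminus P$. Rename it $g$, and let $U\Subset S\setminus P$ be an invariant open set containing more than $d(Z)$ of them.

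Next we deform $g$ near the border. For $y\in Y$, let $\varpi_y:\D\to Y$ be the universal covering with $\varpi_y(0)=y$ and $\varpi_y'(0)>0$. It depends real analytically on $y$. Choose a thin collar $\{r\le|z|\le1\}$, disjoint from $Z\cup\overline U$, on which the function $z\mapsto\varpi_{g(z)}'(0)$ of the unit circle has a holomorphic extension $\xi$ without zeros. Put
\[
\mathcal E(z,\zeta)=\varpi_{g(z)}(\zeta)-g(z)-\xi(z)\zeta .
\]
Let $\vartheta$ be a cutoff function equal to $0$ near $|z|=r$ and to $1$ near $|z|=1$, with $g'\neq0$ on the support of $d\vartheta$. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. With $\delta=n^{-1/2}$, define
\[
f_n(z)=g(z)+\vartheta(z)\xi(z)z^n+\beta\big(|z|^n/\delta\big)\,\mathcal E(z,z^n).
\]
Do this in one collar of each pair, and put $f_n=g$ off the collars. For large $n$ we have $\vartheta=1$ where $|z|^n\ge\delta$. We estimate the Beltrami coefficient $\mu_n$ of $f_n$ in three regions.
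\begin{itemize}
\item Where $|z|^n\le\delta$, the map $f_n$ is holomorphic off the support of $d\vartheta$. On that support it tends to $g$ in $C^1$. So $\mu_n\to0$ uniformly.
\item Where $\delta\le|z|^n\le2\delta$, we have $1-|z|=O((\log n)/n)$. Also $\mathcal E=O((1-|z|)|\zeta|+|\zeta|^2)$. At $\zeta=z^n$, therefore, $\mathcal E=O(\delta^2)$ and its first partial derivatives are $O(\delta)$. The last term of $f_n$ thus has gradient $O(n\delta^2)=O(1)$, whereas $|(g+\xi z^n)'|\ge c\sqrt n$. So $\mu_n=O(n^{-1/2})$.
\item Where $|z|^n\ge2\delta$, we have $f_n(z)=\varpi_{g(z)}(z^n)$. Locally this is a fixed universal covering composed with $s_n(z)=T_z(z^n)$, where $T_z$ is a smooth family of automorphisms of $\D$, independent of $n$ and defined up to the border. Here $|\overline\partial s_n|=O(1)$ and $|\partial s_n|\ge c\sqrt n$. So $\mu_n=O(n^{-1/2})$.
\end{itemize}
In the first two regions $f_n-g=O(\delta)$, so $f_n$ takes values in $Y$ for large $n$. In the third, $1-|s_n|^2$ is comparable to $1-|z|^n$. Hence $f_n$ is a local diffeomorphism there, and $f_n^*\rho\ge c_n|dz|/(1-|z|)$ with $c_n>0$.

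Lemma \ref{le:corr} now gives an admissible map $h$ that agrees with $g$ on $Z\setminus P$. It has no critical points near the border, $h^*\rho$ is complete there, and $h$ is meromorphic on $S$. So $h$ is of Blaschke type.
\end{proof}

\begin{lemma}\label{le:dense}
Every admissible map $g$ on $S\setminus P$ is a locally uniform limit of maps of Blaschke type.
\end{lemma}

\begin{proof}
Fix a finite invariant set $Z\subset S$ strictly containing $P$, and a point $x\in S\setminus Z$. Put $Z'=Z\cup\{x,I(x)\}$. Choose $r_n\nearrow1$ so that $Z'\subset S_{r_n}$ and $g$ has no critical point on the border of $S_{r_n}$.

Fix $n$. Consider the maps of Blaschke type on $S_{r_n}\setminus P$ that agree with $g$ on $Z\setminus P$ and have at most $k$ critical points. For some $k$ this family is nonempty, by Lemma \ref{le:exist}. It is compact by Lemma \ref{le:comp}. Let $f$ be a member maximizing $|f(x)|$.

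We claim that $f$ has at most $d(Z')$ critical points. Suppose not. Let $\vartheta$ be a cutoff function supported in a small disc around $x$ that misses $Z$. Choose it equal to $1$ near $x$, with no critical point of $f$ in the support of $d\vartheta$. For large $m$, the maps $f+\vartheta f(x)/m$ have the same critical points as $f$, and they satisfy the hypotheses of Lemma \ref{le:corr} on $S_{r_n}$ with the set $Z'$. That lemma produces a member of the family with larger modulus at $x$, a contradiction.

The number $d(Z')$ does not depend on $n$. By Lemma \ref{le:comp}, there is a map of Blaschke type on $S\setminus P$ that agrees with $g$ on $Z\setminus P$. Finally, let $Z$ increase to a set with an accumulation point in $S\setminus P$. By Montel's theorem and the identity principle, the corresponding maps converge to $g$.
\end{proof}

We turn to the periods. A Weierstrass pair defined in a punctured neighborhood of $P$ is \emph{full at $P$} if $\phi$ is meromorphic at each $x\in P$ and, for a coordinate $z$ centered at $x$, the vectors
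\[
\Res_x\big(z^jW(g)\phi\big),\qquad j\ge0,
\]
span $\C^3$. Equivalently, every nontrivial linear combination of the components of $W(g)\phi$ has a pole at $x$. In particular $\phi$ has a pole, so $ds$ is complete at $x$ by \eqref{eq:ds}.

\begin{lemma}\label{le:runge}
Let $K\subset S$ be a nonempty invariant compact smoothly bounded domain, possibly disconnected, with $P$ in its interior. Suppose that every component of $\overline S\setminus K$ meets the border. Let $g$ be admissible on $S\setminus P$, and let $(g,\phi)$ be a Weierstrass pair near $K\setminus P$, full at $P$.

Then there are complete Weierstrass pairs $(g_n,\phi_n)$ on $S\setminus P$, full at $P$, such that $g_n\to g$ locally uniformly on $S\setminus P$ and $\phi_n/\phi\to1$ uniformly on $K$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\widehat S$ be the invariant open surface obtained by prolonging the collars slightly. By the hypothesis on $K$, we can attach to it finitely many pairs of disjoint arcs $\gamma,I(\gamma)\subset S$ so that the union $L$ is an equivariant deformation retract of $\Omega$.

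We use the following observation. Let $\psi$ be a continuous $(1,0)$-form without zeros along an arc in $S\setminus P$. Then the integrals $\int uW(g)\psi$, with $u$ continuous and supported inside the arc, fill $\C^3$. Otherwise a nontrivial combination of $g^{-1},g,1$ would vanish on the arc, and $g$ would be constant.

\emph{Extension to $L$.} Take a symmetric primitive of $W(g)\phi$ on $K\setminus P$. By the observation, $\phi$ extends continuously along each $\gamma$ so that $\int_\gamma W(g)\phi$ is the difference of the values of this primitive at the endpoints. A uniformly small change, away from the endpoints, removes the zeros of the extension. The resulting small error in the integral is cancelled, again by the observation, on a subarc near an endpoint where $\phi$ stays away from zero. Now $\phi$ is symmetric and has no zeros on $L\setminus P$, and all periods of $W(g)\phi$ there vanish.

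\emph{Control of the periods.} We claim that the map
\[
u\longmapsto[\,uW(g)\phi\,]\in H^1(L\setminus P,\C^3)
\]
is onto, as $u$ ranges over the holomorphic functions on $\Omega$. Let $\Gamma\subset L\setminus P$ be a finite graph that is a deformation retract of $L$. Let $D$ be a union of small closed discs around the points of $P$, disjoint from $\Gamma$. A class is determined by its periods on $\Gamma$ and on $\partial D$. By the observation and by fullness, these periods can be prescribed with $u$ continuous on $\Gamma$ and holomorphic on $D$. Theorem \ref{th:runge} applies to $\Gamma\cup D$. So the image of our linear map is dense, and the claim follows.

Let $\mathcal H$ be the real space of classes $\alpha$ with $I^*\alpha=\overline\alpha$. By averaging, we find symmetric holomorphic functions $u_1,\dots,u_m$ on $\Omega$ whose images form a basis of $\mathcal H$. Then
\[
\mathcal P:\R^m\to\mathcal H,\qquad \mathcal P(t)=\big[e^{\sum t_ju_j}W(g)\phi\big],
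\]
vanishes at $0$ and is a local diffeomorphism there.

\emph{Completeness.} By Lemma \ref{le:dense}, take maps $g_n\to g$ of Blaschke type. The symmetric form $g_n^*\omega$ is meromorphic on $S$ and has finitely many zeros and poles. Since $I$ has no fixed points, every finite invariant divisor is the divisor of a symmetric meromorphic function $k\cdot\overline{k\circ I}$ on $\Omega$. So there is a symmetric meromorphic function $k_n$ on $\Omega$, without zeros or poles outside $S$, such that
\[
\psi_n=k_n\,g_n^*\omega
\]
has no zeros or poles in $S\setminus P$ and has the same order as $\phi$ at each point of $P$.

We may also arrange that $|\psi_n/\phi-1|<1/n$ on $L$. Indeed, $h=\phi/\psi_n$ is continuous, symmetric and nonzero on $L$, and holomorphic in its interior. Using the retraction, find a smooth symmetric $h_1:\Omega\to\C\setminus\{0\}$ with $|h/h_1-1|<1$ on $L$. Solve $\overline\partial v=\overline\partial h_1/h_1$ on $\Omega$, with $v$ symmetric by averaging. Then $h_1e^{-v}$ is holomorphic, and on $L$ we have
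\[
h=h_1e^{-v}e^{w},\qquad w=v+\log(h/h_1).
\]
The function $w$ is symmetric, and holomorphic in the interior of $L$. Approximate it by a symmetric holomorphic function $\widetilde w$ on $\Omega$, and multiply $k_n$ by $h_1e^{-v}e^{\widetilde w}$.

The maps $t\mapsto[e^{\sum t_ju_j}W(g_n)\psi_n]\in\mathcal H$ converge to $\mathcal P$ uniformly near $0$. For large $n$ they therefore have zeros $t^n\to0$. Put $\phi_n=e^{\sum t^n_ju_j}\psi_n$. Then $(g_n,\phi_n)$ is a Weierstrass pair on $S\setminus P$, and $\phi_n/\phi\to1$ on $K$.

For large $n$ the pair is full at $P$, because each of the residues in the definition converges. Hence it is complete at $P$. Near the border, $|\phi_n/g_n^*\omega|$ is bounded below. By \eqref{eq:ds} and \eqref{eq:voss}, the metric dominates a positive multiple of $g_n^*\rho$ there. So it is complete at the border too.
\end{proof}

We can now prove the results of the introduction, beginning with the third item.

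\begin{theorem}\label{th:finite}
Let $M'$ be a connected open nonorientable conformal surface of finite topology, and let $p\ne q$ be points of $\RP$. The following are equivalent:
\begin{enumerate}
\item $M'$ has a complete conformal minimal immersion in $\R^3$ whose generalized Gauss map omits $p$ and $q$.
\item $M'$ is not of finite conformal type, and there is a nonconstant conformal map $M'\to\RP\setminus\{p,q\}$.
\end{enumerate}
When they hold, every map as in 2 is a locally uniform limit of generalized Gauss maps of immersions as in 1.
\end{theorem}

\begin{proof}
Assume 1. The Gauss map $g$ on $M$ is admissible. If $M'$ had finite conformal type, $g$ would extend meromorphically to a closed surface, and the total curvature would be finite. But a complete nonflat minimal surface of finite total curvature omits at most three points of the sphere \cite[\S9]{O}. So 2 holds.

Assume 2. Then $M=S\setminus P$, with $S$ and $P$ as in the lemmas, and we are given an admissible map $g$. Take a coordinate $z$ centered at a point $x\in P$. The nontrivial linear combinations of $g^{-1},g,1$ have only finitely many different orders at $x$. Let $m$ exceed all of them. Three linear conditions on a space of dimension four have a nonzero solution, so there is a form
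\[
\phi=(a_0+a_1z^{-1}+a_2z^{-2}+a_3z^{-3})\,z^{-m}dz\not\equiv0
\]
with $\Res_xW(g)\phi=0$. By the choice of $m$, this defines a Weierstrass pair near $P$ that is full at $P$.

Let $K$ be an invariant union of small closed discs around the points of $P$. If $P$ is empty, take any pair of small discs, with $\phi=dz$ on one of them. Lemma \ref{le:runge} gives both 1 and the last assertion.
\end{proof}

The existence of a conformal map in 2 is a real restriction. The upper half-plane, with the metric $\rho$, is an ideal quadrilateral with vertex set $E$. Let $\ell_1,\ell_2$ be the distances between its pairs of opposite sides, and put $\ell(p,q)=\min\{\ell_1,\ell_2\}$.

\begin{corollary}\label{co:mob}
The M\"obius strip $A(R)/\langle I_0\rangle$ has a complete conformal minimal immersion omitting $p$ and $q$ if and only if
\[
\log R\le\frac{\pi^2}{2\,\ell(p,q)} .
\]
Every pair of points can be omitted on it if and only if
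\[
R\le\exp\frac{\pi^2}{4\log(1+\sqrt2)}\approx16.4 .
\]
\end{corollary}

\begin{proof}
Write $\ell=\ell(p,q)$. A path in $Y$ from $y$ to $I_0(y)$ meets the real axis at some point $x$. Using its image under $I_0$, we obtain a path of the same length from $x$ to $I_0(x)$. These two points lie on opposite sides of the quadrilateral. Folding the path into the upper half-plane shows that its length is at least $\ell$.

In $A(R)$, a half of the unit circle joins $1$ to $I_0(1)$ and has hyperbolic length $\pi^2/(2\log R)$. By the Schwarz--Pick lemma, the stated inequality is necessary.

Conversely, the isometry $w\mapsto-1/w$ of the quadrilateral exchanges opposite sides and agrees with $I_0$ on them. So the common perpendicular of length $\ell$ joins antipodal points. Together with its image under $I_0$, it forms an invariant closed geodesic of length $2\ell$. The corresponding covering of $Y$ is the annulus $A(R_1)$ with $\pi^2/\log R_1=2\ell$. The map $I_0$ lifts to an antiholomorphic involution of $A(R_1)$ without fixed points, which must be $z\mapsto-1/\overline z$. The covering map is therefore admissible on $A(R)$ for all $R\le R_1$, and Theorem \ref{th:finite} applies.

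Finally, every ideal quadrilateral satisfies $\sinh(\ell_1/2)\sinh(\ell_2/2)=1$. Hence $\ell\le2\log(1+\sqrt2)$. For $b=1$ symmetry gives $\ell_1=\ell_2$, and equality holds.
\end{proof}

\begin{theorem}\label{th:top}
Let $p\ne q$ be points of $\RP$. Every connected open nonorientable surface $M'$ admits a complete minimal immersion in $\R^3$ whose generalized Gauss map omits exactly $p$ and $q$.
\end{theorem}

\begin{proof}
Exhaust $M'$ by compact connected smoothly bounded domains $M'_0\Subset M'_1\Subset\cdots$ whose complements have no relatively compact components. Take $M'_0$ to be a disc and $M'_1$ a M\"obius strip. Let $M_j$ be the preimage of $M_j'$ in the oriented double cover $M$. Then $M_{j+1}$ is a regular neighborhood of the union of $M_j$ and finitely many pairs of disjoint arcs $\gamma,I(\gamma)$ with endpoints on $\partial M_j$.

We construct inductively a complex structure and a Weierstrass pair $(g_j,\phi_j)$ near $M_j$. On the two discs forming $M_0$, take any pair with $g_0$ nonconstant.

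Given $(g_j,\phi_j)$, choose the arcs so that their endpoints are not critical points of $g_j$. Extend $g_j$ along each $\gamma$ as a regular path in $Y$. Thicken this path to an orientation preserving local diffeomorphism of a thin band around $\gamma$. This is possible because $g_j$ preserves the orientation at both ends. Pulling back the complex structure of $Y$ to the bands makes the extended map admissible on a connected regular neighborhood $\overline S$ of $M_j$ and the arcs.

Apply Lemma \ref{le:runge} with $K=M_j$ and $P=\emptyset$. We obtain a complete pair $(g_{j+1},\phi_{j+1})$ on $S$, as close as we wish to $(g_j,\phi_j)$ on $M_j$. Remove from $S$ collars so thin that the boundary of the remaining compact domain has $ds_{j+1}$-distance greater than $1$ from $M_j$. Identify that domain with $M_{j+1}$ by an equivariant diffeomorphism equal to the identity near $M_j$. This completes the step.

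The complex structures fit together on $M$. If the approximations are close enough, the pairs converge locally uniformly to a Weierstrass pair on $M$ with $ds\ge\frac12ds_j$ on $M_j$ for every $j$. A divergent path crosses all but finitely many of the regions $M_{j+1}\setminus M_j$, and each crossing has length at least $1/2$. So the limit pair is complete.
\end{proof}

\begin{theorem}\label{th:count}
Let $M'$ be a connected open nonorientable conformal surface with finite genus, at most countably many ends and finitely many punctures. It has a complete conformal minimal immersion in $\R^3$ whose generalized Gauss map omits two points if and only if it is not of finite conformal type. In that case any two sufficiently close points can be omitted.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{th:finite}. Suppose then that $M'$ is not of finite conformal type.

Outside a large compact subsurface, $M'$ is planar. By Koebe's uniformization theorem for planar surfaces, we can write
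\[
M=\Sigma\setminus(C\cup P).
\]
Here $\Sigma$ is a closed Riemann surface to which $I$ extends without fixed points, $P$ is the finite set of punctures, and $C$ is a nonempty compact set whose components correspond to the other ends. Moreover, $\Sigma\setminus C$ is exhausted by invariant compact connected smoothly bounded domains, each of which is the complement of finitely many open discs that meet $C$. Call these domains \emph{normal}.

The components of $C$ form a countable compact space, so the isolated ones are dense in it. An isolated component is not a point, since it is not a puncture. Call it a \emph{hole}. The complement in $\Sigma$ of a nonempty finite union of holes is conformally the interior of a compact bordered surface.

Let $H_0$ be an invariant pair of holes, and $S_0=\Sigma\setminus H_0$. By \cite[Corollary 6.9]{AL}, every connected open Riemann surface with a fixed point free antiholomorphic involution $I$ has a holomorphic function $g$ without zeros such that $g\circ I=-1/\overline g$. Apply this to a neighborhood of $\overline S_0$ in its double. Since $|g|$ and $1/|g|$ are bounded on $S_0$, the map $g$ is admissible there for every small $b$. Fix such a $b$. The proof of Theorem \ref{th:finite} gives a complete pair $(g_0,\phi_0)$ on $S_0\setminus P$, full at $P$. Let $K_0$ be a normal domain with $P$ in its interior.

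Suppose we have a finite invariant union of holes $H_j$, a normal domain $K_j$, and a pair $(g_j,\phi_j)$ on $\Sigma\setminus(H_j\cup P)$, full at $P$. Enlarge $H_j$ to a finite invariant union of holes $H_{j+1}$ meeting every component of $\Sigma\setminus K_j$. Put $S_{j+1}=\Sigma\setminus H_{j+1}$. From the complement of a sufficiently large normal domain, we obtain an invariant union $D$ of disjoint closed discs that misses $K_j\cup H_{j+1}$ and contains $C\setminus H_{j+1}$ in its interior.

Every component of $\overline S_{j+1}\setminus(K_j\cup D)$ meets the border. So Lemma \ref{le:runge} applies on $S_{j+1}$, with $K=K_j\cup D$, the map $g_j$, and the form
\[
\phi=\phi_j\ \text{ near }K_j,\qquad \phi=\lambda\phi_j\ \text{ near }D,
\]
where $\lambda>0$ is large. It yields a complete pair $(g_{j+1},\phi_{j+1})$ on $S_{j+1}\setminus P$, full at $P$, with $g_{j+1}$ close to $g_j$ on any given compact subset and $\phi_{j+1}/\phi_j$ close to $1$ on $K_j$. For $\lambda$ large, every path from $\partial D$ to $C\setminus H_{j+1}$ has length greater than $1$ in the new metric.

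The points at distance at most $1$ from $\partial K_j$ then form a compact subset of $S_{j+1}\setminus P$ that misses $C$. Choose a normal domain $K_{j+1}$ containing this set and $K_j$ in its interior. Make these choices so that the $K_j$ exhaust $\Sigma\setminus C$.

With close enough approximations, the pairs converge to a Weierstrass pair $(g,\phi)$ on $M$. We may require that $ds\ge\frac12ds_{j+1}$ on $K_{j+1}\setminus K_j$, and that $\phi/\phi_0$ is holomorphic and nonzero at $P$. A divergent path that stays in some $K_j$ tends to a pole of $\phi$. Any other divergent path crosses infinitely many regions $K_{j+1}\setminus K_j$. In both cases it has infinite length.
\end{proof}

It remains to see that each hypothesis is needed.

\begin{theorem}\label{th:counter}
For each of the three conditions on genus, ends and punctures in Theorem \ref{th:count}, there is an open nonorientable conformal surface that satisfies the other two, is not of finite conformal type, and has no complete conformal minimal immersion omitting two points of $\RP$.
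\end{theorem}

\begin{proof}
Remove a small disc from a M\"obius strip $A(R)/\langle I_0\rangle$. Along the new boundary attach an orientable surface $V$ of one of the following kinds:
\begin{enumerate}
\item An infinite chain of tori with two boundary circles each.
\item An infinite binary tree of pairs of pants.
\item An infinite chain of annuli with one puncture each.
\end{enumerate}
Join adjacent pieces by flat cylinders, enumerated so that the $i$-th has modulus $2^i$. The resulting surface $M'$ has, respectively, infinite genus, uncountably many ends, or infinitely many punctures, and it satisfies the other two conditions. It is not of finite conformal type.

Suppose that a complete conformal minimal immersion of $M'$ omits two points. Its Gauss map on $V$ is a holomorphic map $g:V\to Y$, for some $b$. The central circle $\gamma_i$ of the $i$-th cylinder has length $\pi2^{-i}$ in the hyperbolic metric of that cylinder. The spherical metric is at most a constant times $\rho$. By the Schwarz--Pick lemma, $g(\gamma_i)$ lies in a spherical disc of radius $a2^{-i}$, with $a$ independent of $i$.

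Cut $V$ along the circles $\gamma_i$, and let $Q$ be a piece far from the M\"obius strip. It has $s\le3$ boundary circles and at most $3-s$ punctures, across which $g$ extends. Merging discs that intersect, we cover $g(\partial Q)$ by at most $s$ disjoint closed discs whose radii add up to at most $a\sum_{\gamma_i\subset\partial Q}2^{-i}$. Each of these small discs contains at most one point of $E$. So some point of $E$ lies outside the discs and is not the value of $g$ at a puncture of $Q$.

The number of preimages in $Q$, with its punctures filled in, is constant on the connected complement of the discs. Hence this number is zero, and $g(Q)$ lies in a single disc. Summing the diameters, we find that $g$ has arbitrarily small image on the part $V'$ of $V$ beyond a sufficiently distant $\gamma_i$.

After a rotation of $\R^3$, the Gauss map is bounded on $V'$. The induced metric has the form $(1+|g|^2)|\eta|$, with $\eta$ holomorphic and without zeros. So $|\eta|$ is a complete flat metric on $V'$, which has compact boundary. Cap off this boundary with a disc. Huber's theorem \cite{Hu} says that a complete surface with integrable curvature has finite topology. This contradicts the construction of $V'$.
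\end{proof}

In the last two examples, $M'$ is a domain in a M\"obius strip whose end is not a puncture. As in the proof of Theorem \ref{th:count}, it has nonconstant conformal maps into $\RP\setminus\{p,q\}$ whenever $p$ and $q$ are close. So the hypothesis of finite topology cannot be removed from Theorem \ref{th:finite} either.

\end{document}
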